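# Contraction of the Dirichlet heat flow by the reflection principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Profeta and Sturm proved that, under a "charged" lower Ricci bound, the heat flow with Dirichlet boundary conditions is the effective part of an entropy gradient flow and contracts the transportation-annihilation distances. We give a short proof of their theorem in full generality. Their construction and identification of a glued semigroup is replaced by uniqueness of gradient flows and one application of the strong Markov property. We also derive their gradient and Bochner inequalities, and give a short proof of their comparison theorem for the distances.

## 1. The theorem

Let $(X,d)$ be a complete separable length space and $Y\subset X$ an open set with $\emptyset\ne Y\ne X$. Put
$$Z=X\setminus Y,\qquad r(x)=d(x,Z),\qquad d^*(x,y)=\inf_{z\in Z}\,[d(x,z)+d(z,y)].$$
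Throughout, $1\le p<\infty$ unless stated otherwise. Statement numbers in [PS] refer to the arXiv text.

**Distances.** A *charged probability* is a pair $\sigma=(\sigma^+,\sigma^-)$ of measures on $X$ that agree on $Z$ and have combined mass one. Its total and effective parts are $\bar\sigma=\sigma^++\sigma^-$ and $\sigma^0=\sigma^+-\sigma^-$. With $d^{++}=d^{--}=d$ and $d^{+-}=d^{-+}=d^*$, set
$$\tilde W_p(\sigma,\tau)^p=\inf\sum_{i,j\in\{+,-\}}\int (d^{ij})^p\,dq^{ij}.$$
The infimum runs over measures $q^{ij}$ on $X\times X$ such that $\sum_jq^{ij}$ has first marginal $\sigma^i$ and $\sum_iq^{ij}$ has second marginal $\tau^j$.

(In [PS] the $q^{ij}$ are displayed in a special product form. Read as a restriction, this would give $\tilde W_p(\sigma,\sigma)>0$ for $\sigma=(\frac12\delta_x,\frac12\delta_x)$, $x\in Y$. The definition above is the one their proofs use, through their Lemma 3.11.)

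Let $\mathcal S_p$ be the set of subprobabilities on $Y$ with finite $p$-th moment. On $\mathcal S_p$ define
$$W_p^0(\mu,\nu)=\inf\{\tilde W_p(\sigma,\tau):\sigma^0=\mu,\ \tau^0=\nu\}.$$
Let $W_p^\flat(\mu,\nu)$ be the infimum of $\sum_k W_p^0(\eta_{k-1},\eta_k)$ over finite chains from $\mu$ to $\nu$ in $\mathcal S_p$. The *transportation-annihilation distance* $W_p^\sharp$ is the length distance induced by $W_p^\flat$.

**Flows.** Let $m$ be a Borel measure with full support, finite on bounded sets, with $m(Z)=0$. Assume that $(X,d,m)$ is $\mathrm{RCD}(K,\infty)$. This means that $\mathrm{Ent}_m$ is $K$-convex on $(\mathcal P_2(X),W_2)$ and that $\mathcal E(f)=\int|\nabla f|^2dm$ is a quadratic form on $W^{1,2}(X)$.

Let $B$ be Brownian motion on $X$ and $T$ its hitting time of $Z$. As in [PS], put
$$P_tf(x)=\mathbb E_x f(B_t),\qquad P_t^0f(x)=\mathbb E_x[f(B_t);\,t<T].$$
Write $H_t,H_t^0$ for the dual actions on measures and $\Delta,\Delta^0$ for the generators in $L^2(m)$. The form $\mathcal E^0$ of $P_t^0$ is the restriction of $\mathcal E$ to functions vanishing quasi-everywhere on $Z$ [FOT, Thm. 4.4.2]. We only use that it is a restriction of $\mathcal E$.

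The hypothesis is Assumption 1.17 of [PS]:

**(H)** The functional $\widetilde{\mathrm{Ent}}(\sigma)=\mathrm{Ent}_m(\sigma^+)+\mathrm{Ent}_m(\sigma^-)$ is $K$-convex, with respect to $\tilde W_2$, on charged probabilities with finite second moment.

**Theorem 1** (Profeta–Sturm). *Assume (H). For a charged probability $\sigma$ put*
$$\sigma_t^\pm=\tfrac12\big(H_t\bar\sigma\pm H_t^0\sigma^0\big).$$

*(a) If $\sigma$ has finite second moment, then $(\sigma_t)$ is the unique $\mathrm{EVI}_K$ gradient flow of $\widetilde{\mathrm{Ent}}$ starting at $\sigma$.*

*(b) For all charged probabilities, $\tilde W_p(\sigma_t,\tau_t)\le e^{-Kt}\tilde W_p(\sigma,\tau)$.*

*(c) For $\mu,\nu\in\mathcal S_p$ and each $W\in\{W_p^0,W_p^\flat,W_p^\sharp\}$,*
$$W(H_t^0\mu,H_t^0\nu)\le e^{-Kt}\,W(\mu,\nu).$$

*(d) For $f\in D(\mathcal E^0)$,*
$$|\nabla P_t^0f|^p\le e^{-pKt}P_t(|\nabla f|^p)\quad\text{a.e.}\tag{1}$$
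*Suppose that $f\in D(\Delta^0)\cap L^p$, $\Delta^0f\in D(\mathcal E^0)$ and $|\nabla\Delta^0f|\in L^p$. Then for $0\le\varphi\in D(\Delta)$ with $\varphi,\Delta\varphi\in L^\infty$,*
$$\frac1p\int\Delta\varphi\,|\nabla f|^p\,dm-\int_{\{|\nabla f|\ne0\}}\varphi|\nabla f|^{p-2}\,\nabla f\cdot\nabla\Delta^0f\,dm\ \ge\ K\int\varphi|\nabla f|^p\,dm.\tag{2}$$

Part (c) is the main contraction theorem [PS, Thm. 1.23, Cor. 1.24]. Parts (a), (b) and (d) are their Propositions 1.20 and 1.22 and Theorem 1.26(i).

The next theorem needs no measure and no curvature bound. On $Y'=Y\cup\{\partial\}$ put $r(\partial)=0$, $d'(x,\partial)=r(x)$, and $d'(x,y)=\min\{d(x,y),r(x)+r(y)\}$ for $x,y\in Y$. Write $\mu'=\mu+(1-\mu(Y))\delta_\partial$, and let $W_p'(\mu,\nu)$ be the $p$-Wasserstein distance of $\mu'$ and $\nu'$ on $(Y',d')$.

**Theorem 2** ([PS, Thm. 1.13]). *On $\mathcal S_p$ we have $W_1'\le W_p^\flat\le W_p^\sharp\le W_p'$.*

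In particular, $W_p^\flat$ and $W_p^\sharp$ are metrics, $W_1^\flat=W_1^\sharp=W_1'$, and Theorem 1(c) also holds for $W_1'$.

## 2. Previous work and what is new

The only proof of these theorems known to me is the original one. Kapovitch, Ketterer and Sturm [KKS] recall its argument for the gradient estimate, relying on [PS]. They, Ketterer [Ket], and Pasqualetto, Peng and Violo [PPV] study the separate question of when a double inherits a Ricci bound, that is, when (H) holds. That question is not treated here.

The work in Theorem 1 is to identify the heat flow on the double of $X$. Profeta and Sturm write down a candidate built from $P_t$ and $P_t^0$. They verify symmetry, the semigroup law, the Markov property, $L^2$-contractivity (by Riesz–Thorin) and strong continuity. They then compute its approximating forms and prove two inclusions of form domains, which involve quasi-everywhere boundary values on the null set $Z$ [PS, 3.4–3.10].

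The statements in this note are theirs. What is new is the following.

1. **The glued semigroup is not needed.** Lemmas 4 and 5 below replace that whole argument. They use no form domains, capacities or boundary values. They also identify the flow from every starting point, as singular initial measures require.
2. **Theorem 2 is proved directly.** The original proof rests on a decomposition formula for $W_1^0$, obtained by discretisation and a six-case analysis of chains in optimal matchings [PS, Lemma 4.2], and treats $p=1$ and $p>1$ separately. We use an odd test function for the lower bound and a short wait at the boundary for the upper bound.

The double, the statement of Lemma 3 and the passage from (b) to (c) come from [PS]; we prove what we use. The reflection principle is classical and goes back to André. The invariant lift of measures comes from the study of quotient spaces [LV, GKMS]. The projection of a Markov process in Lemma 4 is Dynkin's criterion.

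## 3. Standard background

We use the following facts about an arbitrary $\mathrm{RCD}(K,\infty)$ space.

**(F1)** The heat semigroup is given by the Markov kernel $H_t\delta_x$. For $\mu\in\mathcal P_2$, the curve $\mu_t=H_t\mu$ is the unique $\mathrm{EVI}_K$ flow from $\mu$. That is, it is the unique locally absolutely continuous curve in $\mathcal P_2$ tending to $\mu$ as $t\downarrow0$ such that, for every $\eta\in\mathcal P_2$ and a.e. $t>0$,
$$\tfrac12\tfrac{d}{dt}W_2^2(\mu_t,\eta)+\tfrac K2W_2^2(\mu_t,\eta)\le \mathrm{Ent}(\eta)-\mathrm{Ent}(\mu_t).$$
See [AGS2, Thm. 5.1] and [AGMR, Thm. 6.1 and §7].

**(F2)** For all probabilities $\mu,\nu$ and all $p\in[1,\infty]$, we have $W_p(H_t\mu,H_t\nu)\le e^{-Kt}W_p(\mu,\nu)$ [S, Thm. 4.4].

**(F3)** From each point there starts a continuous Markov process with this kernel, unique in law, called Brownian motion [AGS2, Thm. 6.8], [AGMR, Thm. 7.5]. It is strong Markov, since $P_t$ preserves $C_b$ by (F2).

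**(F4)** For $t>0$ there are constants $c_t,C_t>0$ such that, for $f\in W^{1,2}$ and almost everywhere,
$$|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|,\qquad c_t|\nabla P_tf|^2\le P_t(f^2)-(P_tf)^2\le C_tP_t(|\nabla f|^2).$$
The inequality with $c_t$ holds for all $f\in L^2$. See [S, §§3–4] and [AGS3, Cor. 2.3].

Also, $H_t$ preserves finiteness of the $p$-th moment. The appendix gives the routine arguments for this and for the words "each point" in (F3). Both are tacit in [PS].

None of these facts involves a Dirichlet condition. The original proof uses them too, except for the two variance bounds, which serve here only to check integrability. Moreover, the EVI and the contraction on $X$ are the special case $\sigma^+=\sigma^-$ of Theorem 1(a,b), so any proof must contain them.

## 4. Proof of Theorem 1(a)–(c)

### The double

Let $\hat X$ consist of points $x^+,x^-$ for $x\in X$, with $z^+=z^-$ for $z\in Z$, and put $\hat d(x^i,y^j)=d^{ij}(x,y)$. This is well defined because $d^*=d$ when one argument lies in $Z$. It is a metric because $Z$ is closed, $d\le d^*$, and $d^*(x,y)\le d(x,w)+d^*(w,y)$. As the union of two isometric copies $\iota_\pm(X)$ of $X$, the space $\hat X$ is complete and separable. Define
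$$\pi(x^\pm)=x,\qquad R(x^\pm)=x^\mp,\qquad L\mu=\tfrac12(\iota_{+\#}\mu+\iota_{-\#}\mu),\qquad \hat m=Lm.$$
Then $\pi$ is 1-Lipschitz and $R$ is an isometry preserving $\hat m$.

We identify a charged probability $\sigma$ with the probability $\iota_{+\#}\sigma^++\iota_{-\#}\sigma^-$ on $\hat X$. The inverse map splits the mass on $Z$ equally between the two signs. A family $(q^{ij})$ pushes forward to a coupling on $\hat X$ of the same cost. Conversely, a coupling on $\hat X$ gives such a family when points of $Z$ receive independent fair signs. Hence $\tilde W_p$ is the Wasserstein distance of $\hat X$.

Densities double under this identification, so $\mathrm{Ent}_{\hat m}=\widetilde{\mathrm{Ent}}+\log2$. Thus (H) says that $\mathrm{Ent}_{\hat m}$ is $K$-convex.

**Lemma 3.** *If $u\in W^{1,2}(\hat X)$, then $u_\pm=u\circ\iota_\pm$ lies in $W^{1,2}(X)$ and $|\nabla u_\pm|=|\nabla u|\circ\iota_\pm$ a.e. Consequently $\hat X$ is $\mathrm{RCD}(K,\infty)$.*

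*Proof.* Recall from [AGS1, §4] that $|\nabla f|$ is the a.e. smallest weak $L^2$-limit of the slopes $\operatorname{lip}f_n$ of bounded Lipschitz functions $f_n\to f$ in $L^2$. Also, $|\nabla f|=|\nabla g|$ a.e. on $\{f=g\}$.

Restriction to a sheet does not increase slopes. This gives $u_+\in W^{1,2}(X)$ and the inequality "$\le$".

Conversely, take such $f_n\to u_+$ with $\operatorname{lip}f_n\rightharpoonup|\nabla u_+|$. Define the Lipschitz cutoff $\chi(x^+)=\min\{r(x)/\varepsilon,1\}$, $\chi(x^-)=0$. The functions $\chi\cdot(f_n\circ\pi)$ converge to $\chi u$ in $L^2$. Their slopes are bounded in $L^2$ and equal $(\operatorname{lip}f_n)\circ\pi$ on the open set $\{x^+:r(x)>\varepsilon\}$. On that set, therefore, $|\nabla u|=|\nabla(\chi u)|\le|\nabla u_+|\circ\pi$ a.e. Let $\varepsilon\to0$ and use $m(Z)=0$. The same argument applies to $u_-$.

The energy of $u$ is thus $\frac12\mathcal E(u_+)+\frac12\mathcal E(u_-)$, which is quadratic. ∎

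So (F1)–(F4) hold on $\hat X$. We mark its objects with hats.

### Folding

**Lemma 4.** *We have $\hat H_tR_\#=R_\#\hat H_t$ and $\pi_\#\hat H_t=H_t\pi_\#$. The process $\pi(\hat B)$ is Brownian motion on $X$.*

*Proof.* It suffices to check the identities on Dirac masses. The first follows from uniqueness in (F1), because $R$ is a measure-preserving isometry.

The map $L$ is a bijection from $\mathcal P_2(X)$ onto the $R$-invariant elements of $\mathcal P_2(\hat X)$, and it preserves entropy. It also preserves $W_2$: a coupling on $X$ can be copied to both sheets with weight $\frac12$, and the inverse $\pi_\#$ does not increase distances.

By the first identity, $\hat H_tL\delta_x$ is $R$-invariant, so it equals $L\nu_t$ for some curve $\nu_t$. Testing its EVI against the measures $L\eta$ shows that $\nu_t$ is an $\mathrm{EVI}_K$ flow on $X$ from $\delta_x$. Hence $\nu_t=H_t\delta_x$, that is,
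$$\tfrac12\big(\hat H_t\delta_{x^+}+\hat H_t\delta_{x^-}\big)=LH_t\delta_x .$$
The two measures on the left are mirror images and so have the same projection. That projection is therefore $H_t\delta_x$, which proves the second identity.

It follows that $\mathbb E[f(\pi\hat B_{s+t})\mid \hat B_v,\ v\le s]=P_tf(\pi\hat B_s)$ for bounded Borel $f$. So $\pi(\hat B)$ is a continuous Markov process with the heat kernel of $X$. ∎

### Reflecting

For a function $f$ on $X$, put $f^{\rm odd}(x^\pm)=\pm f(x)$ for $x\in Y$, and $f^{\rm odd}=0$ on $Z$.

**Lemma 5.** *For bounded Borel $f$, we have $\hat P_tf^{\rm odd}=(P_t^0f)^{\rm odd}$ at every point of $\hat X$.*

*Proof.* For $z\in Z$ the measure $\hat H_s\delta_z$ is $R$-invariant. Hence $\hat P_sf^{\rm odd}=0$ on $Z$ for all $s\ge0$.

Now start $\hat B$ at $x^\pm$ with $x\in Y$. By Lemma 4, $B=\pi(\hat B)$ is Brownian motion from $x$, and the two processes hit the closed set $Z$ at the same time $T$. Before $T$, the continuous path $\hat B$ stays in its own copy of $Y$, since the two copies are disjoint and open. The strong Markov property gives
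$$\hat P_tf^{\rm odd}(x^\pm)=\pm\,\mathbb E[f(B_t);\,t<T]+\mathbb E\big[\hat P_{t-T}f^{\rm odd}(\hat B_T);\,T\le t\big].$$
The first term is $\pm P_t^0f(x)$. The second vanishes because $\hat B_T\in Z$. ∎

### Conclusion

We have $\bar\sigma=\pi_\#\sigma$ and $\int f\,d\sigma^0=\int f^{\rm odd}d\sigma$. Lemmas 4 and 5 therefore say that $\hat H_t\sigma$ has total part $H_t\bar\sigma$ and effective part $H_t^0\sigma^0$. In other words,
$$\sigma_t=\hat H_t\sigma .$$
Parts (a) and (b) are now (F1) and (F2) on $\hat X$.

For (c), note that $H_t^0$ maps $\mathcal S_p$ into itself, since $0\le H_t^0\mu\le H_t\mu$. If $\sigma^0=\mu$ and $\tau^0=\nu$, then
$$W_p^0(H_t^0\mu,H_t^0\nu)\le\tilde W_p(\sigma_t,\tau_t)\le e^{-Kt}\tilde W_p(\sigma,\tau).$$
Taking the infimum proves the claim for $W_p^0$. Applying this to each link of a chain proves it for $W_p^\flat$. Finally, an $e^{-Kt}$-Lipschitz map preserves continuity of curves and multiplies their length by at most $e^{-Kt}$. This proves the claim for $W_p^\sharp$. ∎

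## 5. Proof of Theorem 1(d)

**Gradient estimate.** By density, the identities $\hat P_t(f\circ\pi)=(P_tf)\circ\pi$ and $\hat P_tf^{\rm odd}=(P_t^0f)^{\rm odd}$ extend to $f\in L^2$.

For $s>0$ the function $u=(P_s^0f)^{\rm odd}=\hat P_sf^{\rm odd}$ lies in $W^{1,2}(\hat X)$, and $|\nabla u|=|\nabla P_s^0f|\circ\pi$ by Lemma 3. Applying (F4) on $\hat X$ to $u$ and to $f^{\rm odd}$ gives
$$|\nabla P^0_{t+s}f|\le e^{-Kt}P_t|\nabla P_s^0f|,\qquad c_1|\nabla P_1^0f|^2\le P_1(f^2).\tag{3}$$
A symmetric semigroup is strongly continuous on its form domain. So for $f\in D(\mathcal E^0)$ we may let $s\to0$ in the first inequality. This is (1) for $p=1$, and Jensen's inequality gives all $p$.

**Bochner inequality.** We differentiate (1) at $t=0$. Put $g=\Delta^0f$ and
$$g_t=\frac{P_t^0f-f}{t}=\frac1t\int_0^tP_s^0g\,ds,\qquad 0<t\le1 .$$
Then $g_t\to g$ in $W^{1,2}$, and $|\nabla g_t|$ is bounded in $L^p$ by (1). Let $q=\max\{p,2\}$. We have $|\nabla f|\in L^q$; for $p>2$ this follows from $f=P_1^0f-g_1$ and (3).

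Let $w=|\nabla f|^{p-2}$ where $|\nabla f|\ne0$, and $w=0$ elsewhere. Convexity of $|\cdot|^p$ and (1) give
$$|\nabla f|^p+pt\,w\,\nabla f\cdot\nabla g_t\le|\nabla P_t^0f|^p\le e^{-pKt}P_t(|\nabla f|^p).$$
Multiply by $\varphi$, integrate, and use the symmetry of $P_t$:
$$p\int\varphi\,w\,\nabla f\cdot\nabla g_t\,dm\le\int\frac{e^{-pKt}P_t\varphi-\varphi}{t}\,|\nabla f|^p\,dm .$$

On the right, $|\nabla f|^p\in L^1+L^2$, and the quotient is bounded in $L^\infty$ and converges in $L^2$ to $\Delta\varphi-pK\varphi$. On the left, $|\nabla(g_t-g)|\to0$ weakly in $L^q$, and $\varphi|\nabla f|^{p-1}\in L^{q/(q-1)}$. (For $p\le2$, use $|\nabla f|^{p-1}\le1+|\nabla f|$ and $\varphi\in L^2\cap L^\infty$.) Both sides therefore converge as $t\to0$, and the limit is (2). ∎

## 6. Proof of Theorem 2

We again identify charged probabilities with probabilities on $\hat X$. This identification did not involve $m$.

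**Lower bound.** Let $f$ be bounded and 1-Lipschitz on $Y'$, with $f(\partial)=0$. Then $|f|\le r$. Since $d'\le d$ and $r(x)+r(y)\le d^*(x,y)$, the function $f^{\rm odd}$ is 1-Lipschitz on $\hat X$. So whenever $\sigma^0=\mu$ and $\tau^0=\nu$,
$$\int f\,d(\mu'-\nu')=\int f^{\rm odd}\,d(\sigma-\tau)\le\tilde W_p(\sigma,\tau).$$
By Kantorovich–Rubinstein duality, the supremum of the left side is $W_1'(\mu,\nu)$. Thus $W_1'\le W_p^0$, and the triangle inequality for $W_1'$ gives $W_1'\le W_p^\flat$. The inequality $W_p^\flat\le W_p^\sharp$ holds by definition.

**Upper bound.** Define a cost $c$ on $Y'$ by $c=d$ on $Y\times Y$ and $c=d'$ elsewhere. If random points $A_0,A_1$ have laws $\alpha',\beta'$, with $\alpha,\beta\in\mathcal S_p$, then
$$W_p^0(\alpha,\beta)\le\|c(A_0,A_1)\|_{L^p}.\tag{4}$$
To see this, replace each value $\partial$ by a point of $Z$. If both variables equal $\partial$, use one fixed point for both. Otherwise use a point almost nearest to the other variable, taken from a countable dense subset of $Z$. Place the resulting points in the upper sheet of $\hat X$. Their laws have effective parts $\alpha$ and $\beta$, and their distance exceeds $c(A_0,A_1)$ by as little as we wish.

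Fix $\varepsilon\in(0,1)$. For $a,b\in Y'$ we choose a route $\gamma:[0,1]\to Y'$ from $a$ to $b$ with speed at most
$$\ell=\frac{d'(a,b)+\varepsilon}{1-\varepsilon}.$$
Points of $Z$ on the route are recorded as $\partial$.

- If $a,b\in Y$ and $d'(a,b)=d(a,b)$, follow an almost shortest path in $X$.
- Otherwise $d'(a,b)=r(a)+r(b)$. Follow an almost shortest path from $a$ to $Z$, wait at $\partial$ for time at least $\varepsilon$, and then follow an almost shortest path from $Z$ to $b$. Omit the first leg if $a=\partial$ and the last if $b=\partial$.

The paths can be chosen universally measurably by the Jankov–von Neumann selection theorem [Kec, Thm. 18.1]. Because of the wait, two times at distance at most $\varepsilon$ either belong to the same leg, or one of them lies in the waiting interval. In both cases
$$c(\gamma_s,\gamma_t)\le\ell\,|s-t|\qquad\text{for }|s-t|\le\varepsilon.\tag{5}$$

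Now draw $(a,b)$ from an optimal coupling of $\mu'$ and $\nu'$, and let $\eta_s$ be the law of $\gamma_s$ restricted to $Y$. Whenever $\gamma_s\in Y$, it is within $d$-distance $\ell$ of an endpoint that lies in $Y$. Hence $\eta_s\in\mathcal S_p$.

By (4), (5) and subdivision, the curve $\eta$ from $\mu$ to $\nu$ is $\|\ell\|_{L^p}$-Lipschitz for $W_p^\flat$. Therefore
$$W_p^\sharp(\mu,\nu)\le\|\ell\|_{L^p}\le\frac{W_p'(\mu,\nu)+\varepsilon}{1-\varepsilon}.$$
Let $\varepsilon\to0$. ∎

## Appendix: two routine facts about RCD spaces

**Every starting point.** The usual construction of Brownian motion gives continuous paths from $m$-a.e. point, hence from a dense set of points. Given any $x$ and $N,\varepsilon>0$, choose such a point $y$ with $e^{|K|N}d(x,y)\le\varepsilon$.

Apply (F2) with $p=\infty$ step by step. This couples the Markov processes from $x$ and $y$ so that they stay within $\varepsilon$ on any given finite set of times in $[0,N]$. If $\omega$ denotes the modulus of continuity of the path on $\mathbb Q\cap[0,N]$, it follows that
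$$\mathbb P_x(\omega(h)>3\varepsilon)\le\mathbb P_y(\omega(h)>\varepsilon)\to0\qquad(h\to0).$$
So the process from $x$ also has a continuous version.

**Moments.** Let $\rho=d(\cdot,x_0)$ and let $k\ge2$ be an integer. Apply the upper variance bound in (F4) to $\min\{\rho,n\}^k-n^k$ and let $n\to\infty$:
$$P_t(\rho^{2k})\le\big(P_t(\rho^k)\big)^2+C_tk^2P_t(\rho^{2k-2})\quad\text{a.e.}$$
Since $P_t(\rho^2)<\infty$ by (F1), induction shows that $H_t\delta_y$ has all moments for some $y$. Then (F2) with $\nu=\delta_y$ shows that $H_t$ preserves $\mathcal P_p$.
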